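\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem*{mo}{The Moffatt--Oh Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\ba}{\setminus}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A 2-isomorphism theorem for connectivity functions of ribbon graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when two graphs embedded in surfaces have the same connectivity function. The main step is to prove Bouchet's conjecture for circle graphs: two circle graphs with the same cut-rank function are locally equivalent. If only one of the graphs is a circle graph the conjecture can fail, and we show that every failure contains one nine-vertex example, built from $K_{3,3}$.
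\end{abstract}

\section{Introduction}

Whitney's 2-Isomorphism Theorem \cite{Wh} says how much of a graph can be recovered from its cycle matroid. Seymour \cite{Se} showed that far less data is enough. A connected binary matroid is determined, up to duality, by its \emph{connectivity function} $r(X)+r(E\ba X)-r(E)$, which records only the order of each separation.

For graphs in surfaces, or equivalently ribbon graphs, the part of the cycle matroid is played by the delta-matroid $D(\G)$. The analogue of Whitney's theorem was found by Moffatt and Oh \cite{MO}.

\begin{mo}
Two ribbon graphs have isomorphic delta-matroids precisely when they are related by isomorphism, vertex joins, vertex cuts and mutation.
\end{mo}

A ribbon graph also has a connectivity function $\lambda_\G$, defined in Section~\ref{sr}. It is determined by $D(\G)$, and for plane graphs it is the function above. It is much coarser than $D(\G)$: it does not see the genus, or even orientability. We characterise the information that it does retain.

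\begin{theorem}\label{t1}
Ribbon graphs $\G$ and $\bH$ have isomorphic connectivity functions if and only if they are related by isomorphism, vertex joins, vertex cuts, mutation, partial duality and partial petriality.
\end{theorem}

Behind this theorem lies a question about simple graphs. Bouchet conjectured that two graphs with the same cut-rank function are related by local complementations. Fon-Der-Flaass \cite{FF} refuted this using two copies of the Petersen graph, and counterexamples on nine vertices have since been found by computer \cite{BJV,Va}. Seymour's theorem gives the conjecture when both graphs are bipartite. It also holds when one graph is distance-hereditary \cite{DH}; these are the circle graphs of rank-width at most one. For general circle graphs, the closest result is that of Hahn, McCarty, Poulsen Nautrup and Claudet \cite{HMPC}. They obtain local equivalence from the stronger hypothesis that the two graph states are related by local unitaries.

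Let $G_9$ be the interlacement graph of an Euler tour of the line graph of $K_{3,3}$, and let $H_9$ be a fundamental graph of $K_{3,3}$. Both have nine vertices, and $H_9$ is not a circle graph.

\begin{theorem}\label{t2}
Let $G$ be a circle graph, and let $H$ be any graph on the same vertex set with the same cut-rank function. Then either
\begin{enumerate}
\item $H$ is locally equivalent to $G$, or
\item on some set of nine vertices, $G$ has a vertex-minor isomorphic to $G_9$ and $H$ has a vertex-minor isomorphic to $H_9$.
\end{enumerate}
In particular, circle graphs with the same cut-rank function are locally equivalent.
\end{theorem}

The second outcome cannot be omitted, since every non-planar cubic graph gives an instance of it (Lemma~\ref{line}). We do not list all the graphs $H$ that arise in this outcome.

The difficulty in the proof is that the cut-rank function of a graph does not determine those of its vertex-minors, so there is no direct induction. We show that it does determine the vertex-minors associated with small separations and with triangles in the underlying 4-regular graph. What remains is a 4-connected triangle-free graph, which we rebuild one ear at a time. The ears and the extremal choices follow Tutte \cite{Tu} and Cheriyan and Maheshwari \cite{CM}, and the decomposition along splits is Cunningham's \cite{Cu}. Vectors of minimal support were used to compare graph states in \cite{VDM}.

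\section{Background}

We abbreviate $X\cup\{v\}$ to $X+v$, and $X\ba\{v\}$ to $X-v$. A set of vertices is \emph{connected} if it induces a connected graph.

\subsection{Cut-rank and isotropic systems}

Let $G$ be a simple graph on $V$. The \emph{cut-rank} $\rho_G(X)$ is the rank over $\GF(2)$ of the $X\times(V\ba X)$ submatrix of its adjacency matrix. \emph{Local complementation} at $v$ complements the subgraph induced by the neighbours of $v$. Graphs related by local complementations are \emph{locally equivalent}, and if vertex deletions are also allowed we obtain \emph{vertex-minors}. A \emph{circle graph} is the intersection graph of a chord diagram. Vertex-minors of circle graphs are circle graphs.

We work with Bouchet's isotropic systems \cite{B87,B88}. For each $v\in V$ let $K_v$ be a 2-dimensional space over $\GF(2)$, with its unique non-zero alternating form. Its three non-zero elements are its \emph{points}, and two points are orthogonal only if they are equal. Write $K^X=\bigoplus_{v\in X}K_v$. An \emph{isotropic system} on $V$ is a subspace $L$ of $K^V$ with $L=L^\perp$. The \emph{weight} of a vector is the size of its support.

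An \emph{equivalence} between systems on $V$ is a family of linear isomorphisms, one for each vertex, that carries one system to the other. An \emph{automorphism} is an equivalence from a system to itself. A point $p$ gives the transvection $\tau_p(a)=a+\la a,p\ra p$.

Let $L[X]$ consist of the vectors of $L$ supported in $X$. Put $d(X)=\dim L[X]$. The \emph{connectivity function} of $L$ is $\rho(X)=|X|-d(X)$, and it satisfies $\rho(X)=\rho(V\ba X)$. The restriction of $L$ to $X$ is the subspace $L[X]^\perp$ of $K^X$. In particular:
\begin{itemize}
\item[(A)] If $V=X+v$ and $\rho(\{v\})=1$, then $L$ is the graph of an isomorphism $L[X]^\perp/L[X]\to K_v$. So $L[X]$ determines $L$ up to equivalence.
\end{itemize}

For a point $p\in K_v$, let $L/p=\{a|_{V-v}: a\in L,\ a(v)\in\la p\ra\}$. Systems obtained by repeating this operation are \emph{minors} of $L$. Every minor on $X$ contains $L[X]$.

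The system $L$ is \emph{connected} if $\rho(X)>0$ whenever $\emptyset\ne X\ne V$. A \emph{split} is a partition $(X,Y)$ of $V$ with $|X|,|Y|\ge2$ and $\rho(X)=1$. A connected system with at least four vertices and no split is \emph{prime}. A prime system has no vectors of weight one or two.

Suppose that $L$ is connected and $|V|\ge3$. Then two vectors of weight two that share a vertex agree there. Otherwise orthogonality would force them to have the same support $X$, and $\rho(X)=0$. If $t\in L$ has support $\{u,v\}$, then $\tau_t:=\tau_{t(u)}\tau_{t(v)}$ acts on $L$ by
\[
a\mapsto a+\lambda_t(a)\,t,\qquad\text{where }\lambda_t(a)=\la a,t(u)\ra=\la a,t(v)\ra .
\]
So the maps $\tau_t$ are commuting automorphisms, and each $\lambda_t$ vanishes on all vectors of weight two.

For a graph $G$, let $L(G)$ be spanned by the vectors, one for each vertex $v$, that equal $(1,0)$ at $v$, equal $(0,1)$ at the neighbours of $v$, and vanish elsewhere. We use the following known results. They are due respectively to Bouchet \cite{B88,B89}, Oum \cite{Ou}, de Fraysseix \cite{dF} and Tutte \cite{Tu}.

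\begin{theorem}\label{known}
\begin{enumerate}
\item Every isotropic system is equivalent to some $L(G)$, and $L(G)$ has connectivity function $\rho_G$. Equivalence corresponds to local equivalence, and minors correspond to vertex-minors.
\item If $X,Y\subseteq V$ are disjoint, then $L$ has a minor on $X\cup Y$ in which $X$ has connectivity $\min\{\rho(Z):X\subseteq Z\subseteq V\ba Y\}$.
\item A bipartite graph is a circle graph if and only if it is a fundamental graph of a planar graph.
\item The cycle space of a simple 3-connected graph is spanned by its induced non-separating cycles.
\end{enumerate}
\end{theorem}

\subsection{Four-regular graphs}

Let $F$ be a connected 4-regular graph on $V$, with loops and parallel edges allowed. Take $K_v$ to be the space of even sets of half-edges at $v$, modulo the set of all four. An element $J$ of the cycle space of $F$ then gives a vector, whose support is the set of vertices of degree two in $J$. Two elements give the same vector only if they are equal or complementary.

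These vectors form an isotropic system $L(F)$. It is equivalent to $L(G)$, where $G$ is the interlacement graph of any Euler tour of $F$ \cite{B87,B88}. Every circle graph arises in this way, and we call a system equivalent to some $L(F)$ a \emph{circle system}. Write $\delta(X)$ for the set of edges between $X$ and $V\ba X$. For $\emptyset\neq X\neq V$ we have:
\begin{itemize}
\item[(B)] The cycle space of $F[X]$ embeds in $L(F)[X]$. Hence $\rho(X)\le\frac12|\delta(X)|-1$.
\item[(C)] If $V\ba X$ is connected, then this embedding is onto.
\end{itemize}
For (C), note that a vector supported in $X$ uses all or none of the edges at each vertex outside $X$. By connectivity and complementation, we may assume that it uses none.

\begin{lemma}\label{prime}
If $L(F)$ is prime, then $F$ is simple and 3-connected. If a set $S$ of three vertices separates the remaining vertices into non-empty sets $R$ and $B$, then $|R|,|B|\ge2$, and each vertex of $S$ has two edges to $R$ and two to $B$.
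\end{lemma}

\begin{proof}
By (B), $F$ has no loops, and $|\delta(X)|\ge6$ when $2\le|X|\le|V|-2$. So $F$ is simple. Suppose that a set $S$ of at most three vertices separates $R$ from $B$. Since all degrees are four, $|R|,|B|\geq2$. So each side sends at least six edges to $S$, which forces $|S|=3$ and exactly six edges from each side. If $s\in S$ had three or more edges to $R$, then $|\delta(R+s)|\le4$. The same applies to $B$.
\end{proof}

\subsection{Ribbon graphs}\label{sr}

We follow \cite{MO} for ribbon graphs, their delta-matroids and the operations in Theorem~\ref{t1}. Let $A$ be a feasible set of $D(\G)$. Each component of the partial dual $\G^A$ has one vertex, and so is described by a chord diagram. Let $G_A$ be the union of the intersection graphs of these diagrams. We define $\lambda_\G$ to be the cut-rank function of $G_A$.

The graph $G_A$ is the interlacement graph of a choice of Euler tour in each component of the medial graph of $\G$. Thus $\lambda_\G$ is independent of $A$, and depends only on the abstract medial graph. That graph is unchanged by partial duality and partial petriality \cite{EM}.

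The function $\lambda_\G$ is also determined by $D(\G)$. Indeed, $D(\G)\ast A$ is represented by a unique symmetric matrix over $\GF(2)$, whose off-diagonal part is the adjacency matrix of $G_A$. If $\G$ is plane, then $G_A$ is a fundamental graph, and $\lambda_\G$ is the connectivity function of the cycle matroid.

\section{Line graphs and the main result}

For a connected graph $\Theta$ with edge set $E$, the pairs consisting of an element of the cycle space and an edge cut form an isotropic system $N(\Theta)$ on $E$. It is equivalent to $L(H)$ for any fundamental graph $H$ of $\Theta$. The next lemma can also be obtained from Bouchet's formula for the connectivity function of $L(F)$ \cite{B89}.

\begin{lemma}\label{line}
Let $F$ be the line graph of a connected simple cubic graph $\Theta$. Then $L(F)$ and $N(\Theta)$ have the same connectivity function. If $\Theta$ is non-planar, then $N(\Theta)$ is not a circle system.
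\end{lemma}

\begin{proof}
Let $X\subseteq E$. Let $c$ be the number of components of $F[E\ba X]$, and let $n$ be the number of vertices of $\Theta$ with all three edges in $X$. Write $\beta$ for the dimension of a cycle space. The cuts of $\Theta$ contained in $X$ form a space of dimension $n+c-1$. So
\[\dim N(\Theta)[X]=\beta(\Theta|X)+n+c-1.\]

The vertices of $\Theta$ partition the edges of $F$ into triangles. The triangles that meet one component of $F[E\ba X]$ form an element of the cycle space, which uses all edges at that component and none at the others. Therefore $\dim L(F)[X]=\beta(F[X])+c-1$. Counting vertices and edges gives $\beta(F[X])=\beta(\Theta|X)+n$, which proves the first claim.

The second claim follows from Theorem~\ref{known}(3), since a fundamental graph determines each component of a binary matroid up to duality.
\end{proof}

Call a pair $(L,L')$ of systems on $V$ \emph{exceptional} if $L$ and $L'$ have minors on a common set of nine vertices that are equivalent to copies of $L(G_9)$ and $L(H_9)$, respectively. By Theorem~\ref{known}(1), the following is a restatement of Theorem~\ref{t2}.

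\begin{theorem}\label{main}
Let $L$ be a circle system, and let $L'$ be an isotropic system with the same connectivity function. Then $L$ and $L'$ are equivalent, or $(L,L')$ is exceptional.
\end{theorem}

The proof is by induction, and we give the inductive hypothesis a name. The pair $(L,L')$ is \emph{admissible} if:
\begin{itemize}
\item $L$ is a circle system and $L'$ has the same connectivity function; and
\item whenever minors of $L$ and $L'$ on the same proper subset of $V$ have the same connectivity function, they are equivalent.
\end{itemize}

\section{The proofs of the theorems}

\subsection{Splits}

Let $(X,Y)$ be a split of a connected system $L$. Introduce a new vertex $m$, with $K_m=L[X]^\perp/L[X]$. The \emph{parts} of $L$ are the systems
\[
L_1=\{(a|_X,[a|_X]):a\in L\}\quad\text{and}\quad L_2=\{(a|_Y,[a|_X]):a\in L\}
\]
on $X+m$ and $Y+m$. We recover $L$ by joining those vectors of $L_1$ and $L_2$ that agree at $m$.

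We have $L_1[X]=L[X]$ and $L_2[Y]=L[Y]$. So the parts are connected, and their connectivity functions are determined by that of $L$. By Theorem~\ref{known}(2) and (A), each part is equivalent to a minor of $L$, with $m$ identified with any chosen vertex of the other side.

For a system $M$ with a vertex $m$, put $P(Z)=\{a(m):a\in M[Z+m]\}$, where $m\notin Z$. A point $p\in K_m$ is \emph{visible} if $P(Z)=\la p\ra$ for some $Z$. If $M$ is connected with at least three vertices, and $t$ has support $\{m,u\}$, then $t(m)$ is visible: take $Z=\{u\}$.

\begin{lemma}\label{vis}
Let $m$ be a vertex of a connected circle system with at least three vertices. Then $m$ lies in the support of a vector of weight two, or at least two points of $K_m$ are visible.
\end{lemma}

\begin{proof}
Let the system be $L(F)$, and suppose there is no such vector. Then $m$ has four distinct neighbours. Pair them arbitrarily as $\{x,y\}$ and $\{z,w\}$. We claim that $F-m$ has two disjoint paths between the pairs.

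If not, some vertex $u$ meets all such paths. Let $A$ and $B$ be the unions of the components of $F-\{m,u\}$ that meet $\{x,y\}$ and $\{z,w\}$, respectively. They are disjoint and non-empty, and by (B) each sends at least four edges to $\{m,u\}$. So each sends two edges to $m$ and two to $u$. The edges incident with $A$ now give a vector with support $\{m,u\}$, a contradiction.

The two paths give two cycles that meet only at $m$, where they have the same value $p$. If $Z$ is the vertex set of one path, then orthogonality to the other cycle gives $P(Z)=\la p\ra$. The point $p$ differs from the one given by the chosen pairing. As that pairing was arbitrary, at least two points are visible.
\end{proof}

\begin{lemma}\label{split}
If $(L,L')$ is admissible, and $L$ is connected and has a split, then $L$ and $L'$ are equivalent.
\end{lemma}

\begin{proof}
The parts of $L'$ are equivalent to those of $L$. So we may assume that $L'$ is obtained by joining the vectors $a_i\in L_i$ with $g\,a_1(m)=a_2(m)$, for some $g\in\mathrm{GL}(K_m)$. For $Z_1\subseteq X$ and $Z_2\subseteq Y$,
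\[
\dim L'[Z_1\cup Z_2]=d(Z_1)+d(Z_2)+\dim\big(gP_1(Z_1)\cap P_2(Z_2)\big).
\]
The same formula holds for $L$ with $g=1$. Hence, if $p$ is visible in $L_1$ and $q$ is visible in $L_2$, then
\begin{equation}\label{e1}
gp=q\iff p=q.
\end{equation}

Suppose that each part has at least two visible points. Some point $p$ is visible in both, and $gp=p$. Choose a further visible point $p_i$ in each $L_i$. Whether or not $p_1=p_2$, (\ref{e1}) gives $gp_1=p_1$. So $g=1$.

Otherwise, by Lemma~\ref{vis} and symmetry, $L_1$ has a vector $t$ of weight two with $p=t(m)\ne0$. If $gp=p$, then $g$ is $1$ or $\tau_p$, and the automorphism $\tau_t$ absorbs it. If $gp\ne p$, then by (\ref{e1}) neither $p$ nor $gp$ is visible in $L_2$. By Lemma~\ref{vis}, the third point $q$ is then the value at $m$ of a vector of weight two in $L_2$. So we may replace $g$ by $\tau_qg$, which fixes $p$.
\end{proof}

\begin{lemma}\label{aut}
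Let $M$ be a connected circle system with at least three vertices. Every automorphism $g$ of $M$ is a product of maps $\tau_t$, where $t\in M$ has weight two.
\end{lemma}

\begin{proof}
Note that $g$ preserves each $M[Z]$, and that $M$ projects onto each $K_v$. We use induction on the number of vertices.

With three vertices, each pair supports a unique non-zero vector, which $g$ fixes. So $g$ is a product of transvections in the three points that these vectors use. One such transvection alone is not an automorphism, since $M$ has no vector of weight one. Hence $g$ is $1$ or some $\tau_t$.

If $M=L(F)$ is prime, then $g$ fixes the vector of each induced non-separating cycle, by (C). By Lemma~\ref{prime} and Theorem~\ref{known}(4), $g=1$.

Otherwise $M$ has a split. Then $g$ induces automorphisms $g_1,g_2$ of the parts, with the same action $h$ on $K_m$, and by induction each $g_i$ is a product of the required kind. If $h\ne1$, then $h=\tau_p$, and each part has a vector of weight two with value $p$ at $m$. These join to give a vector $t\in M$ of weight two. Replacing $g$ by $g\tau_t$, we may assume that $h=1$. Now each $g_i$ has an even number of factors involving $m$. The product of two such factors $\tau_{t'}$ and $\tau_{t''}$ is $1$ or $\tau_{t'+t''}$, and $t'+t''$ lies in $M$.
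\end{proof}

\subsection{Vectors of weight three}

Suppose that $|S|=3$ and $L[S]=\la t\ra$, where $t$ has support $S$. Let $T$ be the span of the points $t(s)$ for $s\in S$, and put
\[
L^\circ=L\cap T^\perp=\{a\in L:a(s)\in\la t(s)\ra\text{ for all }s\in S\}.
\]
The restriction of $L$ to $S$ is $t^\perp$. So $L/L^\circ$ has dimension two, and its three non-zero functionals are $\varepsilon_s(a)=\la a,t(s)\ra$.

\begin{lemma}\label{comp}
If $L[S]=L'[S]=\la t\ra$ and $L^\circ=L'^\circ$, then $L$ and $L'$ are equivalent.
\end{lemma}

\begin{proof}
Taking orthogonal complements gives $L+T=L'+T$. So for $a\in L$ there is $\sigma(a)\in T$, unique modulo $t$, with $a+\sigma(a)\in L'$. Since $L'$ is isotropic, $\la\sigma(a),b\ra$ is a symmetric bilinear form on $L/L^\circ$. The three forms $\varepsilon_s(a)\varepsilon_s(b)$ are a basis for the space of such forms. Hence $\sigma(a)\equiv\sum_{s\in I}\varepsilon_s(a)t(s)$ modulo $t$, for some $I\subseteq S$. Then $\prod_{s\in I}\tau_{t(s)}$ maps $L$ to $L'$.
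\end{proof}

\begin{lemma}\label{three}
If $(L,L')$ is admissible, $L=L(F)$ is prime and $F$ is not 4-connected, then $L$ and $L'$ are equivalent.
\end{lemma}

\begin{proof}
Take $R$, $S$ and $B$ as in Lemma~\ref{prime}. The edges incident with $R$ give a vector with support $S$. By (B) and primeness, $d(S)=1$, and $\rho(R\cup Z)=\rho(B\cup Z)=2$ for all $Z\subseteq S$. The next two paragraphs use only these numbers and primeness, so they apply to $L'$ as well.

Let $L[S]=\la t\ra$ and $s\in S$. Since $d(B+s)>d(B)$, some vector supported in $B+s$ is non-zero at $s$. It is orthogonal to $t$, so its value there is $t(s)$. Orthogonality to these vectors gives $L[R\cup S]\subseteq L^\circ$, and similarly $L[B\cup S]\subseteq L^\circ$. The two subspaces have dimensions $|R|+1$ and $|B|+1$, and they meet in $\la t\ra$. Thus
\[L^\circ=L[R\cup S]+L[B\cup S].\]

By Theorem~\ref{known}(2), $L$ has a minor $M$ on $R\cup S$ with $M[S]=\la t\ra$. Comparing dimensions, $M^\circ=L[R\cup S]$. If $Z\subseteq R\cup S$ and $|Z\cap S|\le1$, then orthogonality to $t$ gives $M[Z]\subseteq M^\circ$, so $M[Z]=L[Z]$. Every subset of $R\cup S$, or its complement there, has this form. So the connectivity function of $M$ is determined by that of $L$.

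Admissibility now gives an equivalence on $R\cup S$ that maps $t$ to the corresponding vector $t'$ of $L'$, and maps $L[R\cup S]$ to $L'[R\cup S]$. There is a similar equivalence on $B\cup S$. The two agree on $T$, so together they map $L^\circ$ to $L'^\circ$. Apply Lemma~\ref{comp}.
\end{proof}

\begin{lemma}\label{tri}
Let $L=L(F)$ be prime, where $F$ is 4-connected and contains a triangle, and let $(L,L')$ be admissible. Then $L$ and $L'$ are equivalent unless $F$ is the line graph of $K_{3,3}$. In that case there is at most one further possibility for $L'$, up to equivalence.
\end{lemma}

\begin{proof}
Let the triangle have vertex set $S=\{1,2,3\}$. Then $L[S]=\la t\ra$ and $L'[S]=\la t'\ra$, where $t$ and $t'$ have support $S$. For $s\in S$, put $M_s=L/t(s)$ and $M'_s=L'/t'(s)$.

\smallskip\noindent\emph{The minors $M_s$ and $M_s'$ are equivalent.}
Write $S=\{s,x,y\}$ and let $Z\subseteq V\ba S$. Orthogonality to $t$ gives $\dim M_s[Z]=d(Z+s)$. It also identifies $M_s[Z+x]$ with the space of vectors in $L^\circ\cap L[Z\cup S]$ that vanish at $y$, which is a complement to $\la t\ra$.

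Restriction to $S$ maps this space to $T/\la t\ra$, with kernel $L[Z]$. The non-zero elements of $T/\la t\ra$ are the classes of the points $t(r)$. The class of $t(r)$ is in the image exactly when $d(Z+r)>d(Z)$. Hence
\[
\dim M_s[Z+x]=d(Z)+\min\big(2,\ |\{r\in S:d(Z+r)>d(Z)\}|\big).
\]
These formulas determine the connectivity function of $M_s$, and they also hold for $M'_s$. By admissibility there is an equivalence $M_s\to M'_s$. It maps $t|_{S-s}$ to $t'|_{S-s}$, as these are the only non-zero vectors supported in $S-s$.

\smallskip\noindent\emph{Reduction to automorphisms.}
Let $M$ be the restriction of $L^\circ$ to $V\ba S$, that is, $M=L/t(1)/t(2)/t(3)$. Each $a\in M$ has two lifts to $L^\circ$, which differ by $t$. If a lift equals $\sum_r\xi_rt(r)$ on $S$, put $\varphi_s(a)=\sum_{r\ne s}\xi_r$. Then $\varphi_1+\varphi_2+\varphi_3=0$, and $L^\circ$ is determined by $M$ and the $\varphi_s$. Define $M'$ and $\varphi'_s$ likewise.

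The equivalence $M_s\to M'_s$ induces an equivalence $M\to M'$ that carries $\varphi_s$ to $\varphi'_s$. Use one of these three equivalences to identify $M'$ with $M$, and identify $t'$ with $t$. Then
\[\varphi'_s=\varphi_s\circ g_s\qquad(s\in S)\]
for automorphisms $g_s$ of $M$. If a single automorphism $g$ serves for all three values of $s$, then $L$ and $L'$ are equivalent by Lemma~\ref{comp}.

Every vector of $M$ has a lift that is non-zero on at most one vertex of $S$. By (C), the vectors of weight three in $L$ are the triangles of $F$. So $M$ has no vector of weight one, and each vector of weight two comes from a triangle formed by some $s\in S$ and its two neighbours outside $S$. Call this vector $u_s$ when it exists, and let $S_0$ be the set of such $s$. Note that $\varphi_r(u_s)=1$ exactly when $r\ne s$.

The system $M$ is a direct sum of connected systems. If a summand has two vertices, then it contains $u_1,u_2,u_3$, and so $F=K_5$ and $M$ is that summand. In this case every linear automorphism of $M$ is induced by an automorphism of the system. Both $(\varphi_1,\varphi_2)$ and $(\varphi'_1,\varphi'_2)$ are isomorphisms to $\GF(2)^2$, because $L$ and $L'$ have no vectors of weight two. So $g$ exists.

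Otherwise Lemma~\ref{aut} applies to every summand. Writing $\lambda_s=\lambda_{u_s}$, which is non-zero, we obtain
\[
\varphi'_r=\varphi_r+\sum_{s\in S_0\ba\{r\}}c_{rs}\lambda_s
\]
for some $c_{rs}\in\GF(2)$. Summing over $r$ gives $\sum_{s\in S_0}\eta_s\lambda_s=0$, where $\eta_s=\sum_{r\ne s}c_{rs}$. Composing the identification of $M'$ and $M$ with $\tau_{u_s}$ changes both coefficients $c_{rs}$ for that $s$, and no others. So $g$ exists if every $\eta_s$ is zero. If not, the $\lambda_s$ are dependent, and there are two cases.

\smallskip\noindent\emph{Case 1: $\lambda_r=\lambda_s$ for some $r\ne s$.}
For any $z$ and $z'$ in the supports of $u_r$ and $u_s$, the vector $u_r(z)+u_s(z')$ lies in $M^\perp=M$. Since $M$ has at most three vectors of weight two, the two supports meet. Then $u_r+u_s$ is the third such vector, and all three functionals equal one functional $\lambda$. Now $\varphi'_i=\varphi_i+c_i\lambda$ with $c_1+c_2+c_3=0$. So we can take $g$ to be $1$ or one of the $\tau_{u_i}$.

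\smallskip\noindent\emph{Case 2: the $\lambda_s$ are distinct.}
Then $S_0=S$, every $\eta_s$ is $1$, and $\lambda_1+\lambda_2+\lambda_3=0$. The supports $\{z_s,w_s\}$ of the $u_s$ are disjoint, and $a=\sum_su_s(z_s)$ lies in $M^\perp=M$. Adding $u_s$ to $a$ exchanges the roles of $z_s$ and $w_s$, so we may assume that every $\varphi_r(a)$ is zero. Then $a$ and $a+u_1+u_2+u_3$ lift to vectors of weight three. Thus $z_1z_2z_3$ and $w_1w_2w_3$ are triangles, and $F$ is the line graph of $K_{3,3}$.

Finally, all arrays $(c_{rs})$ with every $\eta_s=1$ are related by the maps $\tau_{u_s}$. So $L'^\circ$ is determined up to equivalence, and by Lemma~\ref{comp} so is $L'$.
\end{proof}

\subsection{Triangle-free graphs}

In this subsection $F$ is simple, 4-regular, 4-connected and triangle-free, $L=L(F)$, and $L'$ is any system with the same connectivity function. For the next two lemmas, fix $X\subseteq V$ such that $H=F[X]$ is 2-connected, and $Y=V\ba X$ is connected with $|Y|\ge2$. Note that $|X|\ge4$.

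\begin{lemma}\label{ear}
There is a partition of $Y$ into a non-empty connected set $Y_0$ and an induced path $Q$ such that every vertex of $Q$ has a neighbour in $Y_0$, and one of the following holds.
\begin{enumerate}
\item $Q$ is a single vertex, with two or three neighbours in $X$.
\item $|Q|\geq2$, and exactly two edges join $Q$ to $X$. There is one at each end of $Q$, and they have distinct ends in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a connected subset of $Y$ an \emph{ear} if it has at least two neighbours in $X$. By 4-connectivity, $Y-v$ contains an ear for any $v\in Y$. Choose a maximal connected set $Y_0\subseteq Y$ such that $Y\ba Y_0$ contains an ear, and let $Q$ be a minimal ear in $Y\ba Y_0$. By minimality, $Q$ is an induced path, and it is either a single vertex or as in (2).

Let $N$ be the set of neighbours of $Y_0$ in $Y\ba Y_0$. It is non-empty, and by maximality it lies in every ear in $Y\ba Y_0$. Suppose that $F[Y\ba(Y_0\cup N)]$ has a component $U$. Then $U$ is not an ear, so by 4-connectivity it has at least three neighbours in $N$. Rerouting $Q$ through $U$ gives an ear that misses the middle one of three such neighbours, a contradiction. Hence $Y\ba Y_0=N=Q$.
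\end{proof}

\begin{lemma}\label{step}
Let $Q$ be as in Lemma~\ref{ear}. If $L[X]=L'[X]$, then $L'$ is equivalent to a system $L''$ with $L''[X\cup Q]=L[X\cup Q]$.
\end{lemma}

\begin{proof}
Let $\Gamma=L[X]^\perp/L[X]$. Send an element $J$ of the cycle space of $F$ to $J\cap\delta(X)$. Since $X$ and $Y$ are connected, this identifies $\Gamma$ with the space of even subsets of $\delta(X)$, modulo $\delta(X)$ itself. The form on $\Gamma$ is the parity of the intersection.

For $Z\subseteq X$, let $\Gamma_Z$ consist of the classes that have a representative supported in $Z$. These come from the sets $J$ that use all or none of the edges at each vertex of $X\ba Z$. Taking orthogonal complements in $K^X$ shows that $\Gamma_Z^\perp=\Gamma_{X\ba Z}$. We use two further facts.
\begin{itemize}
\item If a path in $Z$ joins the ends of $e,e'\in\delta(X)$, then $\{e,e'\}\in\Gamma_Z$.
\item If $X\ba Z$ is non-empty and connected, then $\Gamma_Z$ is given by the sets of edges of $\delta(X)$ with ends in $Z$ that have even size on each component of $H[Z]$.
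\end{itemize}

Let $W$ and $W'$ be the images in $\Gamma$ of $L[X\cup Q]$ and $L'[X\cup Q]$. By (C), $W$ consists of the even sets of edges between $Q$ and $X$, and $d(Q)=0$. For $Z\subseteq X$ we therefore have
\begin{equation}\label{e2}
\dim(W\cap\Gamma_Z)=d(Z\cup Q)-d(Z)=\dim(W'\cap\Gamma_Z).
\end{equation}
Let $c:\Gamma\to W^*$ and $c':\Gamma\to W'^*$ be given by the form. Applying (\ref{e2}) to $X$ and to $X\ba Z$ gives
\begin{equation}\label{e3}
\text{$c$ and $c'$ have the same rank on $\Gamma_Z$, for every $Z\subseteq X$.}
\end{equation}

Call the neighbours of $Q$ in $X$ \emph{marked}. There are $k\in\{2,3\}$ of them, and $\dim W=k-1$. If a path avoiding $Z$ joins two marked vertices, then $W\cap\Gamma_{X\ba Z}\ne0$, so the rank in (\ref{e3}) is at most $k-2$.

An edge of $\delta(X)$ is \emph{ordinary} if its end in $X$ is unmarked. By 4-connectivity there is an ordinary edge $h_0$. Give each $e\in\delta(X)$ the \emph{colour} $\kappa(e)=c'(\{e\}\triangle\{h_0\})$. The value of $c'$ on an even set is then the sum of the colours of its edges.

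Each $v\in X$ meets at most two edges of $\delta(X)$. If it meets two, call it \emph{double} and write $\ell_v$ for this pair of edges. Then $\Gamma_{\{v\}}=\la\ell_v\ra$. By (\ref{e3}), the two edges have different colours if and only if $v$ is marked.

\smallskip\noindent\emph{Step 1: every ordinary edge has colour zero.}
Suppose not. Call a path in $H$ \emph{mixed} if its ends meet ordinary edges of different colours. Choose a connected set $B\subseteq X$, containing a marked vertex, such that $H-B$ contains a mixed path. Choose it with as many marked vertices as possible, and then as large as possible. Such a set exists because $H$ is 2-connected. Some marked vertex lies outside $B$. Otherwise $W\subseteq\Gamma_B$, so $c$ and $c'$ would both vanish on $\Gamma_{X\ba B}$.

Let $N$ be the set of neighbours of $B$ in $H$. The choice of $B$ implies:
\begin{itemize}
\item[($*$)] a connected subgraph of $H-B$ that misses a vertex of $N$ meets ordinary edges of at most one colour.
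\end{itemize}
Fix a mixed path $A$ in $H-B$, and let $w_1,\dots,w_m$ be the vertices of $N$ in their order along $A$. By 2-connectivity $m\ge2$, and each component $U$ of $H-(B\cup N)$ has at least two neighbours in $N$. We draw three conclusions from ($*$).
\begin{itemize}
\item The ends of $A$ are $w_1$ and $w_m$. If the first end lay in some $U$, we could pass through $U$ to a vertex $w_j$ with $j\ge2$, and so avoid $w_1$. The other end is similar.
\item No edge, and no component $U$, joins $w_i$ to $w_j$ with $j>i+1$.
\item No vertex of $X\ba B$ other than $w_1$ and $w_m$ meets an ordinary edge. Its colour would differ from the colour at one end of $A$, and we could reach that end while missing a vertex of $N$.
\end{itemize}

Let $I=X\ba(B+w_1+w_m)$. There is a mixed path in $B+w_1+w_m$. So no component of $H[I]$ contains two marked vertices, since it would be a better choice than $B$. In particular, each $U$ contains at most one marked vertex. Its other vertices would be separated from $B$ in $F$ by at most three vertices. Thus each $U$ is a single marked double vertex, adjacent to some $w_i$ and $w_{i+1}$. As $F$ is triangle-free, these two vertices are not adjacent.

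If $m\ge3$, then $I$ is connected. So there are only three configurations. In each, let $h$ and $h'$ be ordinary edges at $w_1$ and $w_m$, and put $\mu=\kappa(h)+\kappa(h')\ne0$.

\smallskip
(a) \emph{$m=2$, and $I=\{x,y\}$ consists of two marked double vertices.} The third marked vertex is in $B$, and is joined to $y$ by a path avoiding $\{w_1,x\}$. So $c'$ has rank at most one on $\Gamma_{\{w_1,x\}}$. For an edge $e\in\ell_x$, this gives $\kappa(h)+\kappa(e)\in\la c'(\ell_x)\ra$. The same holds for $h'$, so $\mu=c'(\ell_x)$. By symmetry $\mu=c'(\ell_y)$. But $\Gamma_{\{x,y\}}=\la\ell_x,\ell_y\ra$, and $c$ has rank two on this space. This contradicts (\ref{e3}).

\smallskip
In the other two configurations, exactly one marked vertex $x$ lies outside $B$. Then $c'$ has rank at most one on $\Gamma_{X\ba B}$, and so takes only the values $0$ and $\mu$ there. We obtain a contradiction by writing $\{h,h'\}=\gamma_1+\gamma_2$, where $\gamma_1,\gamma_2\in\Gamma_{X\ba B}$ and $c'(\gamma_1),c'(\gamma_2)\ne0$.

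\smallskip
(b) \emph{$x=w_i$ for some $1<i<m$.} Then $x$ has three neighbours in $H$, and meets one edge $e$ of $\delta(X)$. Put $\gamma_1=\{h,e\}$ and $\gamma_2=\{e,h'\}$. For $Z=\{w_1,\dots,w_i\}$, the space $\Gamma_Z$ is spanned by $\gamma_1$ and, if $w_1$ is double, $\ell_{w_1}$. Since $c(\gamma_1)\ne0$ and $c'(\ell_{w_1})=0$, (\ref{e3}) gives $c'(\gamma_1)\ne0$. The same argument applies to $\gamma_2$.

\smallskip
(c) \emph{$x$ is a double vertex between $w_i$ and $w_{i+1}$.} Put $\gamma_1=\ell_x$ and $\gamma_2=\{h,h'\}+\ell_x$. We know that $c'(\gamma_1)\neq0$. The graph $H[N]$ consists of the two paths $w_1\cdots w_i$ and $w_{i+1}\cdots w_m$. A set $J$ giving a class in $\Gamma_N$ may be assumed to use no edge at $B$. If it uses no edge at $x$, its class is a sum of some of $\ell_{w_1}$ and $\ell_{w_m}$, where these exist. If it uses all edges at $x$, its class is $\gamma_2$ plus such a sum, and $\gamma_2$ itself occurs. Since $c(\gamma_2)=c(\ell_x)\ne0$, (\ref{e3}) gives $c'(\gamma_2)\ne0$.

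\smallskip\noindent\emph{Step 2: $W'$ consists of the even subsets of a set of $k$ edges, one at each marked vertex.}
By Step 1, each element of $W'$ is represented by a set of edges at marked vertices. If $k=2$, its non-zero element is a non-empty even set that contains exactly one edge at each marked double vertex. The claim follows.

Let $k=3$, so that $Q=\{v\}$. The space $L'[X+v]$ projects onto $K_v$. By isotropy, any two distinct non-zero elements of $W'$ have odd intersection. Hence each of the three non-zero colours occurs an odd number of times.

Call a marked double vertex \emph{bad} if both of its colours are non-zero. Suppose that $x$ and $y$ are bad. Let $z$ be the third marked vertex, and let $u$ be the end of $h_0$ in $X$. There are two disjoint paths in $H$ from $\{x,y\}$ to $\{z,u\}$. By symmetry, one joins $y$ to $z$, and the other, with vertex set $Z$, joins $x$ to $u$. Then $c'$ has rank at most one on $\Gamma_Z$. But $\Gamma_Z$ contains $\{e,h_0\}$ for both $e\in\ell_x$, so this rank is two.

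Thus at most one vertex is bad, and at most four edges have non-zero colours. By parity there are exactly three, one of each non-zero colour, and $W'$ consists of their even subsets. If two of them met the same vertex $x$, then $\ell_x\in W'\cap\Gamma_{\{x\}}$. Since $W\cap\Gamma_{\{x\}}=0$, this contradicts (\ref{e2}).

\smallskip\noindent\emph{Step 3: conclusion.}
At a double vertex $x$, the transvection in the point $\ell_x$ fixes $L[X]$ pointwise, and acts on $\Gamma$ by exchanging the two edges of $\ell_x$. So by Step 2 we may assume that $W'=W$.

The spaces $L[X\cup Q]$ and $L'[X\cup Q]$ are now the graphs of two injective linear maps $W\to K^Q$. If $|Q|=1$, these differ by an isomorphism at that vertex. If $|Q|\ge2$, then $\dim W=1$, and (C) gives $d((X\cup Q)-q)=d(X)$ for each $q\in Q$. So both images are spanned by vectors with support $Q$. In either case, an equivalence at the vertices of $Q$ makes the two spaces equal.
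\end{proof}

\begin{lemma}\label{free}
If $F$ is simple, 4-connected and triangle-free, then every system with the same connectivity function as $L(F)$ is equivalent to $L(F)$.
\end{lemma}

\begin{proof}
Let $X$ be the vertex set of an induced non-separating cycle. By (C), $d(X)=1$, and $d$ vanishes on the proper subsets of $X$. So $L[X]$ and $L'[X]$ are each spanned by a vector with support $X$, and we may assume that they are equal. Adding a path $Q$ as in Lemma~\ref{ear} keeps $F[X]$ 2-connected and keeps its complement connected. We apply Lemma~\ref{step} until one vertex remains, and then apply (A).
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{t2}]
We use induction on $|V|$. Suppose that $(L,L')$ is not exceptional. Then no pair of minors is exceptional, so $(L,L')$ is admissible.

If $\rho(X)=0$ for some non-empty proper subset $X$, then both systems are direct sums of their minors on $X$ and $V\ba X$, and we are done. Connected graphs on a given set of at most three vertices are all locally equivalent. By Lemma~\ref{split} we may therefore assume that $L=L(F)$ is prime. By Lemmas~\ref{three}, \ref{tri} and~\ref{free}, we may assume that $F$ is the line graph of $K_{3,3}$.

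By Lemma~\ref{line}, $N(K_{3,3})$ has the same connectivity function as $L$ and is not equivalent to it. The pair $(L,N(K_{3,3}))$ is admissible by induction, since its proper minors have fewer than nine vertices. So Lemma~\ref{tri} shows that $L'$ is equivalent to $L$ or to $N(K_{3,3})$. The latter would make $(L,L')$ exceptional.

The last assertion of Theorem~\ref{t2} follows because $H_9$ is not a circle graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Vertex joins, vertex cuts and mutation preserve the delta-matroid, and partial duality and partial petriality preserve the medial graph. So all of them preserve the connectivity function.

Conversely, relabel so that $\lambda_\G=\lambda_\bH$. Using vertex joins, partial duals and partial petrials, we may assume that $\G$ and $\bH$ are orientable bouquets. Their intersection graphs are circle graphs with the same cut-rank function, and so are locally equivalent by Theorem~\ref{t2}.

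Local complementation at $e$ reverses one of the two arcs between the ends of the chord $e$. It is realised by a partial petrial at $e$, then a partial dual at $e$, and then partial petrials that restore orientability. So we may assume that $\G$ and $\bH$ have the same intersection graph. They then have the same delta-matroid, and the Moffatt--Oh Theorem completes the proof.
\end{proof}

We end with three consequences. The first gives two classes of circle graphs that are determined by their cut-rank functions among all graphs. It follows from Theorem~\ref{t2} and Lemma~\ref{free}.

\begin{corollary}
Let $G$ be a circle graph. Suppose that $G$ has no vertex-minor isomorphic to $G_9$, or that $G$ is the interlacement graph of an Euler tour of a simple, 4-connected, triangle-free, 4-regular graph. Then every graph with the same cut-rank function as $G$ is locally equivalent to $G$.
\end{corollary}

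The graph $G_9$ is prime, because the cycle matroid of $K_{3,3}$ is 3-connected. So the first class contains all distance-hereditary graphs, and the corollary includes the result from \cite{DH} quoted in the introduction.

The second consequence follows from Bouchet's polynomial-time test for local equivalence \cite{B91}.

\begin{corollary}
One can decide in polynomial time whether two circle graphs on the same vertex set have the same cut-rank function, and whether two ribbon graphs on the same edge set have the same connectivity function.
\end{corollary}

Finally, the cut-rank of a set is the entanglement entropy of that set in the corresponding graph state, and local equivalence of graphs is local Clifford equivalence of states (see \cite{HMPC}).

\begin{corollary}
Two circle graph states are local Clifford equivalent if and only if they have the same entanglement entropy across every bipartition of the qubits.
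\end{corollary}

\begin{thebibliography}{99}

\bibitem{B87} A.~Bouchet, Isotropic systems, European J. Combin., 8 (1987) 231--244.

\bibitem{B88} A.~Bouchet, Graphic presentations of isotropic systems, J. Combin. Theory Ser. B, 45 (1988) 58--76.

\bibitem{B89} A.~Bouchet, Connectivity of isotropic systems, Ann. New York Acad. Sci., 555 (1989) 81--93.

\bibitem{B91} A.~Bouchet, An efficient algorithm to recognize locally equivalent graphs, Combinatorica, 11 (1991) 315--329.

\bibitem{BJV} A.~Burchardt, J.~de Jong, L.~Vandr\'e, Algorithm to verify local equivalence of stabilizer states, arXiv:2410.03961.

\bibitem{CM} J.~Cheriyan, S.~N. Maheshwari, Finding nonseparating induced cycles and independent spanning trees in 3-connected graphs, J. Algorithms, 9 (1988) 507--537.

\bibitem{DH} Complete classification of distance-hereditary graphs and graph states: Local complementation orbits and entanglement classes, arXiv:2612.29324.

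\bibitem{Cu} W.~H. Cunningham, Decomposition of directed graphs, SIAM J. Algebraic Discrete Methods, 3 (1982) 214--228.

\bibitem{EM} J.~A. Ellis-Monaghan, I.~Moffatt, Twisted duality for embedded graphs, Trans. Amer. Math. Soc., 364 (2012) 1529--1569.

\bibitem{FF} D.~G. Fon-Der-Flaass, Local complementations of simple and directed graphs, in Discrete Analysis and Operations Research, Kluwer, 1996, 15--34.

\bibitem{dF} H.~de Fraysseix, Local complementation and interlacement graphs, Discrete Math., 33 (1981) 29--35.

\bibitem{HMPC} F.~Hahn, R.~McCarty, H.~Poulsen Nautrup, N.~Claudet, The structure of circle graph states, arXiv:2603.08847.

\bibitem{MO} I.~Moffatt, J.~Oh, A 2-isomorphism theorem for delta-matroids, arXiv:1910.04321.

\bibitem{Ou} S.~Oum, Rank-width and vertex-minors, J. Combin. Theory Ser. B, 95 (2005) 79--100.

\bibitem{Se} P.~D. Seymour, On the connectivity function of a matroid, J. Combin. Theory Ser. B, 45 (1988) 25--30.

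\bibitem{Tu} W.~T. Tutte, How to draw a graph, Proc. London Math. Soc., 13 (1963) 743--767.

\bibitem{VDM} M.~Van den Nest, J.~Dehaene, B.~De Moor, Local unitary versus local Clifford equivalence of stabilizer states, Phys. Rev. A, 71 (2005) 062323.

\bibitem{Va} L.~Vandr\'e, J.~de Jong, F.~Hahn, A.~Burchardt, O.~G\"uhne, A.~Pappa, Distinguishing graph states by the properties of their marginals, arXiv:2406.09956.

\bibitem{Wh} H.~Whitney, 2-isomorphic graphs, Amer. J. Math., 55 (1933) 245--254.

\end{thebibliography}
\end{document}
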